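# Quantum Oscillators from All Unitary Representations of a Deformed $\mathfrak{su}(1,1)$ Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafarov, Stoilova and Van der Jeugt deformed $\mathfrak{su}(1,1)$ by a reflection operator, and diagonalized the position operator of the resulting oscillator in a family of lowest weight representations. We solve this problem in every irreducible unitary representation, for a deformation with an extra parameter $b$. When there is no extremal weight, the position spectrum consists of the set $|x|\ge|b|$, with multiplicity two, and finitely many explicit eigenvalues. The wave functions are then pairs of non-terminating ${}_3F_2$ series with an elementary weight. We also solve the two-sided models of a four-parameter deformation, whose wave functions are very-well-poised ${}_7F_6$ series.

## 1 Introduction

In an algebraic model of the quantum oscillator, the position $\hat q$, the momentum $\hat p$ and the (pseudo-)Hamiltonian $\hat H$ lie in a given algebra and satisfy
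$$[\hat H,\hat q]=-i\hat p,\qquad[\hat H,\hat p]=i\hat q.\tag{1}$$
Each irreducible unitary representation yields a model. To solve it, one has to find the spectrum of $\hat q$ and the wave functions of the stationary states.

For the positive discrete series of $\mathfrak{su}(1,1)$, the answer involves Meixner–Pollaczek polynomials [9]. The problem for the two-sided series of this algebra was studied by Masson and Repka [13]. Jafarov, Stoilova and Van der Jeugt [8] introduced the deformation $\mathfrak{su}(1,1)_\gamma$, in which $[J_+,J_-]=-2J_0-\gamma R$ for a reflection $R$. Their main result [8, Theorem 1] concerns lowest weight representations with labels $a,c>0$. It states that $\hat q$ has spectrum $\mathbb R$, and expresses the wave functions through continuous dual Hahn polynomials. They also wrote down a deformation with a second parameter $b$, together with a formal solution, but did not develop it.

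Related polynomial systems have been studied since. Oste and Van der Jeugt [17] classified similar pairings of Hahn, dual Hahn and Racah polynomials. In the $-1$ scheme of Pelletier, Vinet and Zhedanov [18], the polynomials of [8] appear as the symmetric Bannai–Ito family, below an extension built from Wilson polynomials. Such systems describe only representations with an extremal weight.

The closest non-polynomial results concern tensor products. On even states, $\hat q^2$ agrees up to a constant with the Casimir operator on a weight space in a product of two $\mathfrak{su}(1,1)$ representations. The decomposition of such products is classical [14, 19], and Clebsch–Gordan coefficients in the parabolic basis are given in [1]. In the weight basis, a discrete series factor leads to continuous dual Hahn polynomials [5]. For two principal series, Neretin [15] solved the spectral problem and constructed a vector-valued ${}_3F_2$ basis with a $2\times2$ matrix weight. He also pointed to the spectral problems behind finite orthogonal systems, among which are the Wilson polynomials for Dougall's weight on $\mathbb Z$ [16]. Groenevelt's Wilson function transforms [4] solve such problems for measures with a continuous part.

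In the present paper we extend the theorem of [8] to all irreducible unitary representations, for all real $\gamma$ and $b$. Section 2 adapts the standard resolvent method, and Section 3 classifies the representations. Theorem 1, in Section 4, gives the spectra and wave functions. Its lowest weight part amounts to known orthogonality relations, and its principal series part refines [15]. What is added is an explicit solution for $\hat q$ itself over the whole two-sided range, complementary types included, with one elementary scalar weight. Special cases follow in Section 5. In Section 6 we leave the setting of tensor products: Theorem 2 diagonalizes a doubly infinite operator of Wilson type. To our knowledge, that spectral decomposition is new.

## 2 Tridiagonal position operators and their wave functions

Let $I=\mathbb N_0$ or $I=\mathbb Z$, and let $|n\rangle$, $n\in I$, be an orthonormal basis. Consider
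$$\hat q|n\rangle=\alpha_n|n+1\rangle+\alpha_{n-1}|n-1\rangle,$$
with $\alpha_n>0$ for $n\in I$, and $\alpha_{-1}=0$ if $I=\mathbb N_0$. Assume that, for some $\theta>0$ and real $\varepsilon,b$,
$$2\theta\alpha_n=|n+\varepsilon+(-1)^n\theta b|+O(1/|n|).\tag{2}$$
Then $\sum1/\alpha_n$ diverges at each infinite end of $I$, so $\hat q$ is essentially self-adjoint by Carleman's criterion [2, 13]. Its eigenvalue equation is
$$xh_n=\alpha_nh_{n+1}+\alpha_{n-1}h_{n-1}.\tag{3}$$
For two solutions, $[h,h']=\alpha_n(h_{n+1}h'_n-h_nh'_{n+1})$ does not depend on $n$.

Throughout, $\operatorname{Im}x\ge0$, and $x\ne0$ if $b\neq0$. Put
$$t=\sqrt{b^2-x^2},\qquad\kappa=\frac{b+t}{x},\qquad\Sigma=\{x\in\mathbb R:|x|>|b|\}.$$
The root has positive real part for $\operatorname{Im}x>0$ and is continuous up to the real axis. For $b=0$ this means $t=-ix$ and $\kappa=-i$. On $\Sigma$ we have $t=-is$, where $s=\operatorname{sgn}(x)\sqrt{x^2-b^2}$.

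A *right solution* $f$ is continuous in $x$, satisfies (3) (except at $n=0$ if $I=\mathbb N_0$), and behaves as
$$f_{2k}\sim(-1)^k\sqrt\theta\,k^{-1/2-\theta t},\qquad f_{2k+1}\sim\kappa f_{2k}\qquad(k\to+\infty).\tag{4}$$
For $I=\mathbb N_0$, the *left solution* $g$ is fixed by $g_{-1}=0$, $g_0=1$. For $I=\mathbb Z$, a left solution is a mirror image $g_n=f'_{n_0-n}$ of a right solution $f'$ for the coefficients $\alpha_{n_0-1-n}$. These coefficients satisfy (2) with $(-1)^{n_0}b$ in place of $b$.

The following statement uses the method of [2, 11, 13].

**Proposition 1.** *Let $f,g$ be right and left solutions, and let $W=[f,g]$. On $\Sigma$ put*
$$w(x)=\frac{s}{\pi x|W|^2},\qquad\psi_n=\begin{cases}\sqrt w\,g_n,&I=\mathbb N_0,\\ \sqrt w\,(f_n,g_n),&I=\mathbb Z.\end{cases}$$

*(i) The eigenvalues of $\hat q$ are simple. The nonzero ones are the real zeros of $W$ with $0<|x|<|b|$. Zero is an eigenvalue exactly when $b<0$ (for $I=\mathbb N_0$) or $b\ne0$ (for $I=\mathbb Z$). The real unit eigenvector for $x_0$ is determined, up to sign, by*
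$$\phi_m(x_0)\phi_n(x_0)=\lim_{x\to x_0+i0}(x_0-x)f_mg_n/W\qquad(m\ge n).$$

*(ii) If $\Lambda$ is the set of eigenvalues, then*
$$\int_\Sigma\psi_m(x)\cdot\overline{\psi_n(x)}\,dx+\sum_{x_0\in\Lambda}\phi_m(x_0)\phi_n(x_0)=\delta_{mn}.\tag{5}$$
*The map $|n\rangle\mapsto(\psi_n,\phi_n)$ is unitary onto $L^2(\Sigma)\oplus\ell^2(\Lambda)$, respectively $L^2(\Sigma;\mathbb C^2)\oplus\ell^2(\Lambda)$, and turns $\hat q$ into multiplication by $x$.*

*Proof.* Let $h$ be a solution that is square summable at $+\infty$. By (4), $|[f,h]|^2/n\le C(|h_n|^2+|h_{n+1}|^2)$ for large $n$. Summing gives $[f,h]=0$, so $h$ is a multiple of $f$. If $I=\mathbb Z$, the same holds for $g$ at $-\infty$. Now $f$ is square summable at $+\infty$ exactly when $\operatorname{Re}t>0$. This proves the claims on eigenvalues, except at $x=0$.

At $x=0$, even and odd indices decouple. From $h_{n+2}=-\alpha_nh_n/\alpha_{n+1}$ and (2), the nonzero components satisfy $|h_n|\asymp|n|^{-1/2+(-1)^n\theta b}$. For $I=\mathbb N_0$ the odd components must vanish. This settles $x=0$.

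For $\operatorname{Im}x>0$, self-adjointness gives $W\ne0$, and substitution in (3) shows that
$$G_{mn}(x):=\langle m|(\hat q-x)^{-1}|n\rangle=f_mg_n/W\qquad(m\ge n).$$
The formula for $\phi$ follows.

Let $x\in\Sigma$ and $\beta=s/x>0$. By (4), $[f,\bar f]=\kappa-\bar\kappa=-2i\beta$. On the other hand, $[g,\bar g]$ equals $0$ for $I=\mathbb N_0$ and $2i\beta$ for $I=\mathbb Z$. Hence $W\ne0$.

We now use $[f,g]h+[g,h]f+[h,f]g=0$, valid for every solution $h$. For $I=\mathbb N_0$, the choice $h=\bar f$ gives $2i\beta g=\overline Wf-W\bar f$. For $I=\mathbb Z$, put $Z=[g,\bar f]$. The choices $h=\bar f$ and $h=\bar g$ give, after conjugating the second result,
$$2i\beta g=-W\bar f-Zf,\qquad2i\beta\bar f=\overline Wg+Z\bar g.$$
Consequently
$$2i\beta(f_m\bar f_n+g_m\bar g_n)=\overline Wf_mg_n-W\bar f_m\bar g_n.$$
In both cases $\pi^{-1}\operatorname{Im}G_{mn}=\psi_m\cdot\overline{\psi_n}$ on $\Sigma$.

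For real $x$ with $0<|x|<|b|$ and $W\ne0$, the first paragraph shows that $f$ and $g$ are multiples of real sequences. So $G_{mn}$ is real there. Only countably many real points remain. The Stieltjes inversion formula therefore gives, for the spectral measure $E$ and any Borel set $B$,
$$\langle m|E(B)|n\rangle=\int_{B\cap\Sigma}\psi_m\cdot\overline{\psi_n}\,dx+\sum_{B\cap\Lambda}\phi_m\phi_n.$$
Thus the map $U$ in (ii) is an isometry with $U^*1_BU=E(B)$. As $E(B)$ is a projection, the range of $U$ is invariant under every $1_B$. A vector orthogonal to the range is then orthogonal to all $\psi_n(x)$ for almost every $x$, and vanishes on $\Lambda$. Since $W\ne0$, the $\psi_n(x)$ span $\mathbb C$, respectively $\mathbb C^2$. So this vector is zero. ∎

## 3 The algebra $\mathfrak{su}(1,1)_{\gamma,b}$ and its unitary representations

The following algebra occurs in [8, Section 7]. For $b=0$ it is $\mathfrak{su}(1,1)_\gamma$.

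**Definition 1.** For real $\gamma$ and $b$, the unital algebra $\mathfrak{su}(1,1)_{\gamma,b}$ has generators $J_0,J_\pm,R$ and relations
$$R^2=1,\qquad[R,J_0]=0,\qquad RJ_\pm=-J_\pm R,\qquad[J_0,J_\pm]=\pm J_\pm,\tag{6}$$
$$[J_+,J_-]=-2J_0-\gamma R-4bJ_0R.\tag{7}$$
An *irreducible unitary representation* is a simple module, spanned by eigenvectors of $J_0$, with an inner product for which $J_0^\dagger=J_0$, $R^\dagger=R$ and $J_\pm^\dagger=J_\mp$.

We write
$$\sigma=a+b+c,\qquad\lambda(z)=(z+a+b)(z+b+c),\qquad\mu(z)=(z+1)(z+a+c).$$

**Proposition 2.** *Every irreducible unitary representation has an orthonormal basis $|n\rangle$, indexed by an interval $I\subset\mathbb Z$, with*
$$R|n\rangle=(-1)^n|n\rangle,\qquad J_0|n\rangle=(n+2\nu+\sigma-\tfrac12)|n\rangle,$$
$$J_+|n\rangle=2\alpha_n|n+1\rangle,\qquad J_-|n\rangle=2\alpha_{n-1}|n-1\rangle,$$
$$\alpha_{2k}^2=\lambda(k+\nu),\qquad\alpha_{2k+1}^2=\mu(k+\nu).\tag{8}$$
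*Here $a,c,\nu\in\mathbb C$ satisfy $\gamma=(2a-1)(2c-1)$, and $2\nu+a+c$ and $(a-c)^2$ are real. One has $\alpha_n>0$ if both $n$ and $n+1$ lie in $I$, and $\alpha_n=0$ if exactly one does. Conversely, all such data define an irreducible unitary representation.*

*Proof.* By (7),
$$\Omega:=J_-J_+-(J_0+\tfrac12+bR)^2-\tfrac\gamma2R=J_+J_--(J_0-\tfrac12-bR)^2+\tfrac\gamma2R.$$
These two expressions and (6) show that $\Omega$ is central. By Schur's lemma in countable dimension it acts as a scalar, which is real. The module is therefore spanned by the vectors $J_\pm^ke$, where $e$ is a joint eigenvector of $J_0$ and $R$. The nonzero ones are orthogonal, having distinct weights.

Normalize and label them so that $R=(-1)^n$ and $J_0=n+\varepsilon-\frac12$ on $|n\rangle$. The value of $\Omega$ gives
$$4\alpha_n^2=(n+\varepsilon+b)^2-u^2\quad(n\text{ even}),\qquad4\alpha_n^2=(n+\varepsilon-b)^2-v^2\quad(n\text{ odd}),$$
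with $u^2$ real and $v^2-u^2=\gamma$. This becomes (8) on setting
$$u=a-c,\qquad v=a+c-1,\qquad\varepsilon=2\nu+\sigma.$$
For the converse, the relations follow by substitution. Irreducibility holds because the weights are distinct and the interior $\alpha_n$ are nonzero. ∎

The substitutions $R\mapsto-R$ and $(J_0,J_\pm,R)\mapsto(-J_0,J_\mp,-R)$ change $(\gamma,b)$ into $(-\gamma,-b)$ and $(\gamma,-b)$, respectively. Both fix $J_++J_-$. So if $I\ne\mathbb Z$, we may suppose that $\min I=0$. Then $\nu(\nu+v)=0$, and a suitable sign of $v$ gives $\nu=0$. The positivity conditions leave three types:

- **Type C:** $I=\mathbb Z$. Each of the pairs $(\nu+a+b,\nu+b+c)$ and $(\nu+1,\nu+a+c)$ either consists of non-real conjugates (principal), or lies in an open interval between consecutive integers (complementary).
- **Type D:** $I=\mathbb N_0$, $\nu=0$ and $a+c>0$. The pair $(a+b,b+c)$ is principal, or complementary, or consists of positive numbers.
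- **Type F:** $I$ is finite and $\nu=0$.

Type C occurs for every $\gamma$ and $b$, since one can take $u^2$ and $v^2$ negative.

## 4 Oscillator models based on $\mathfrak{su}(1,1)_{\gamma,b}$

The operators
$$\hat q=\tfrac12(J_++J_-),\qquad\hat p=\tfrac i2(J_+-J_-),\qquad\hat H=J_0\tag{9}$$
satisfy (1). In types C and D, condition (2) holds with $\theta=1$. It remains to construct $f$ and $g$, and to evaluate $W$.

For complex $a,b,c$ and $\operatorname{Re}t\ge0$, define
$$F(z)=F(z;a,b,c)=\frac1{\Gamma(z+1)}\sum_{j=0}^\infty\frac{e_j}{\Gamma(z+\sigma+t+j)},\qquad e_j=\frac{(t+a)_j(t+b)_j(t+c)_j}{j!\,(1+2t)_j}.$$
This is a ${}_3F_2$ series of unit argument, convergent for $\operatorname{Re}z>-1$. Such series are familiar from the associated continuous dual Hahn polynomials [6]. A tilde will always mean that $b$ is replaced by $b+1$, with $t$ fixed.

**Proposition 3.** *The function $F$ extends to an entire function of $z$, continuous in $t$, and*
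$$F(z)-\mu(z)F(z+1)=(b+t)\widetilde F(z),\qquad\lambda(z)\widetilde F(z)-\widetilde F(z-1)=(b-t)F(z).\tag{10}$$
*Moreover,*
$$F(z)=\frac{1+O(1/z)}{\Gamma(z+1)\Gamma(z+\sigma+t)},\qquad F(-1)=\frac{\Gamma(1+2t)}{\Gamma(t+a)\Gamma(t+b)\Gamma(t+c)},\tag{11}$$
*where the estimate holds as $|z|\to\infty$ in any half-plane $\operatorname{Re}z\ge\mathrm{const}$.*

*Proof.* Take $\operatorname{Re}z$ large and put $Y=z+\sigma+t+j$. By continuity we may assume $t+b\ne0$ in proving (10). The coefficients satisfy
$$(t+b)\tilde e_j=(t+b+j)e_j,\qquad(t+b)(t+a+j-1)(t+c+j-1)\tilde e_{j-1}=j(j+2t)e_j,$$
with $\tilde e_{-1}=0$. The first relation in (10) holds termwise, because $Y-(z+a+c)=t+b+j$. For the second, multiply by $\Gamma(z+1)$ and use
$$\lambda(z)-zY=(b-t-j)Y+(t+a+j)(t+c+j).$$
The coefficient of $1/\Gamma(Y)$ on the left becomes
$$(b-t-j)\tilde e_j+(t+a+j-1)(t+c+j-1)\tilde e_{j-1}=(b-t)e_j,$$
as required. Relations (10) express $F(z-1)$ and $\widetilde F(z-1)$ through $F(z)$ and $\widetilde F(z)$ with polynomial coefficients. This gives the extension.

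Let $\Phi(z)=\Gamma(z+1)\Gamma(z+\sigma+t)F(z)=\sum_je_j/(z+\sigma+t)_j$. If $\operatorname{Re}(z+\sigma+t)\ge r>0$, the terms with $j\ge1$ are bounded by $|e_j|/(|z+\sigma+t|\,(r+1)_{j-1})$. These bounds are summable for large $r$. So $\Phi=1+O(1/z)$ in some right half-plane, and likewise for $\widetilde\Phi$. The estimates move to the left one unit at a time, since (10) reads
$$\widetilde\Phi(z-1)=\frac{\lambda(z)\widetilde\Phi(z)}{z(z+\sigma+t)}-\frac{b-t}z\Phi(z),\qquad\Phi(z)=\frac{(z+a+c)\Phi(z+1)+(b+t)\widetilde\Phi(z)}{z+\sigma+t}.$$

Finally, let $C$ be the stated value of $F(-1)$. For large $j$, the $j$th term of the series is $Cj^{-z-2}(1+O(1/j))$, uniformly near $z=-1$. Hence $F(z)=(C\zeta(z+2)+O(1))/\Gamma(z+1)\to C$ as $z\downarrow-1$. ∎

The next identity will give $W$ in type C. Its proof uses periodicity and growth, as in the classical evaluation of Hill's determinant. Put $F^*(z)=F(z;1-a,-b,1-c)$ and $\widetilde F^*(z)=F(z;1-a,1-b,1-c)$.

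**Proposition 4.** *For all $z$,*
$$\mu(z-1)F(z)F^*(-z)+\widetilde F(z-1)\widetilde F^*(-z-1)=\Pi(t),$$
*where*
$$\Pi(t)=\frac{\Gamma(1+2t)^2}{\Gamma(t+1+b)\Gamma(t+1-b)\prod_{y=a,c}\Gamma(t+y)\Gamma(t+1-y)}.\tag{12}$$

*Proof.* Call the left side $D(z)$. For the starred functions, (10) gives
$$F^*(-z-1)-\mu(z-1)F^*(-z)=(t-b)\widetilde F^*(-z-1),$$
$$\lambda(z)\widetilde F^*(-z-1)-\widetilde F^*(-z-2)=-(b+t)F^*(-z-1).$$
With these relations and (10), both $D(z)$ and $D(z+1)$ reduce to
$$F(z)F^*(-z-1)+\lambda(z)\widetilde F(z)\widetilde F^*(-z-1).$$
So $D$ is entire with period one. By (11) and Stirling's formula,
$$D(z)=O\big(|\operatorname{Im}z|^{-2\operatorname{Re}t}e^{2\pi|\operatorname{Im}z|}\big)\qquad(0\le\operatorname{Re}z\le1,\ |\operatorname{Im}z|\to\infty).$$
For $\operatorname{Re}t>0$, all non-constant Fourier coefficients of $D$ therefore vanish. Since $\mu(-1)=0$, we get $D(0)=\widetilde F(-1)\widetilde F^*(-1)=\Pi(t)$. The case $\operatorname{Re}t=0$ follows by continuity. ∎

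We return to the representations. With $z=k+\nu$, define $\rho_n>0$ for $n\in I$ by
$$\rho_{2k}^2=\Gamma(z+1)\Gamma(z+a+c)\Gamma(z+a+b)\Gamma(z+b+c),\qquad\rho_{n+1}=\alpha_n\rho_n.$$
The gamma product is positive by the conditions on the two pairs. Put
$$f_{2k}=(-1)^k\rho_{2k}F(k+\nu),\qquad f_{2k+1}=(-1)^k\kappa\,\rho_{2k+1}\widetilde F(k+\nu).\tag{13}$$
Since $\kappa x=b+t$ and $\kappa(b-t)=x$, the two relations (10) give (3) for odd and even $n$. Also $\rho_{2k}\sim\Gamma(k)^2k^{2\nu+\sigma+1/2}$, so (11) gives (4). Thus $f$ is a right solution.

**Type D.** The continuous dual Hahn polynomials [10] are
$$S_k=\sum_{j=0}^k\frac{(-k)_j(a+t)_j(a-t)_j}{j!}(a+b+j)_{k-j}(a+c+j)_{k-j}.$$
By [8, Proposition 2] they satisfy, identically in the parameters,
$$(b^2-t^2)\widetilde S_k=\lambda(k)S_k-S_{k+1},\qquad S_k=\widetilde S_k-\mu(k-1)\widetilde S_{k-1}.$$
The left solution is therefore
$$g_{2k}=(-1)^k\rho_0S_k/\rho_{2k},\qquad g_{2k+1}=(-1)^k\rho_0\,x\widetilde S_k/\rho_{2k+1}.\tag{14}$$
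By (10) and (11),
$$W=\alpha_0f_1-xf_0=\kappa\rho_0\widetilde F(-1)=\frac{\kappa\rho_0\,\Gamma(1+2t)}{\Gamma(t+a)\Gamma(t+b+1)\Gamma(t+c)}.$$

**Type C.** The mirrored coefficients $\alpha_{-2-n}$ are given by (8) with $(a,b,c,\nu)$ replaced by $(1-a,-b,1-c,-\nu)$. Let $\rho^*$ and $f^*$ belong to these parameters, and put $g_n=f^*_{-1-n}$. The factor $\kappa$ becomes $(t-b)/x=-1/\kappa$. Evaluating the bracket at $n=-1$ and using Proposition 4, we find
$$W=\alpha_{-1}(f_0f_0^*-f_{-1}f_{-1}^*)=\rho_0\rho^*_{-1}\Pi(t).$$
The reflection formula gives $\rho_0\rho_{-1}^*=\pi^2/\sqrt K$, where
$$K=\sin\pi(\nu+1)\,\sin\pi(\nu+a+c)\,\sin\pi(\nu+a+b)\,\sin\pi(\nu+b+c)>0.$$
The numbers $a,1-a,c,1-c$ are $\frac12(1\pm u\pm v)$, so conjugation permutes them. On $\Sigma$, the reflection formula then yields
$$|\Pi(t)|^2=\Pi(t)\Pi(-t)=\frac{4s^2}{\pi^4x^2\sinh^22\pi s}\prod_{y=a,b,c}(\sin^2\pi y+\sinh^2\pi s).\tag{15}$$

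It remains to locate the positive zeros of $\Pi$. The factors containing $b$ give $t=|b|-j$ for integers $1\le j<|b|$. Each of $u,v$ is either imaginary, or real of modulus less than one. The other factors thus give a positive zero exactly when $u,v$ are real and
$$t_0=\tfrac12(|u|+|v|-1)>0,$$
and this zero is $t_0$. Both pairs are then complementary, which means that
$$\operatorname{dist}\big(\tfrac{\varepsilon+b}2,\mathbb Z+\tfrac12\big)<\tfrac{1-|u|}2,\qquad\operatorname{dist}\big(\tfrac{\varepsilon-b}2,\mathbb Z\big)<\tfrac{1-|v|}2.$$
Adding gives $\operatorname{dist}(b,\mathbb Z+\frac12)<\frac12-t_0$, that is, $t_0<\operatorname{dist}(b,\mathbb Z)$. So $t_0$ lies in $(0,|b|)$ and differs from the other zeros.

Proposition 1 now gives the first main result.

**Theorem 1.** *In every infinite-dimensional irreducible unitary representation of $\mathfrak{su}(1,1)_{\gamma,b}$, the spectrum of $\hat q$ consists of the absolutely continuous part $|x|\ge|b|$ and finitely many simple eigenvalues. The wave functions below satisfy (5) and are complete in the sense of Proposition 1(ii).*

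*In type C, the continuous spectrum has multiplicity two, and*
$$\psi_n(x)=\sqrt{w(x)}\,\big(f_n(x),f^*_{-1-n}(x)\big),\qquad w(x)=\frac{Kx}{4\pi s}\,\frac{\sinh^22\pi s}{\prod_{y=a,b,c}(\sin^2\pi y+\sinh^2\pi s)},$$
*with $f$ and $f^*$ given by (13). The eigenvalues are*
$$\pm\sqrt{j(2|b|-j)},\qquad j\in\mathbb Z,\quad0\le j<|b|,$$
*together with $\pm\sqrt{b^2-t_0^2}$ when $a,c$ are real and $t_0=\frac12(|a-c|+|a+c-1|-1)>0$.*

*In type D, the continuous spectrum is simple, and $\psi_n=\sqrt w\,g_n$, with $g_n$ given by (14) and*
$$w(x)=\frac{x}{4\pi s\rho_0^2}\left|\frac{\Gamma(a+is)\Gamma(b+is)\Gamma(c+is)}{\Gamma(2is)}\right|^2.$$
*The nonzero eigenvalues are $\pm\sqrt{b^2-(y+j)^2}$, where $y\in\{a,b,c\}$ is real, $j\in\mathbb N_0$ and $-|b|<y+j<0$. Zero is an eigenvalue exactly when $b<0$.*

The unitary map $|n\rangle\mapsto i^n|n\rangle$ carries $\hat q$ into $\hat p$. So the momentum has the same spectrum, and the components of its eigenvectors acquire a factor $i^n$.

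## 5 Special cases

Take first $b=0$. Type D with $a,c>0$ is then [8, Theorem 1]. More generally, in *every* infinite-dimensional irreducible unitary representation of $\mathfrak{su}(1,1)_\gamma$, the spectrum of $\hat q$ is $\mathbb R$ and is purely absolutely continuous. In type C the $\psi_n$ form an orthonormal basis of $L^2(\mathbb R;\mathbb C^2)$, with
$$w(x)=\frac{K\cosh^2\pi x}{\pi(\sin^2\pi a+\sinh^2\pi x)(\sin^2\pi c+\sinh^2\pi x)}.$$
Setting also $c=\frac12$ removes the deformation, and gives the principal and complementary series of $\mathfrak{su}(1,1)$.

Next consider type F. An even dimension $2N+2$ requires $\mu(N)=0$, so $a+c=-N$. For $N\ge1$ this contradicts $\mu(0)>0$. The only even dimension is thus two, with eigenvalues $\pm\alpha_0$.

An odd dimension $2N+1$ requires $\lambda(N)=0$. By the symmetry in $a$ and $c$, we may take $a+b=-N$. The recurrences preceding (14) show that the characteristic polynomial of $\hat q$ is $(-1)^Nx\widetilde S_N$. Only the last term of $\widetilde S_N$ survives, so this polynomial equals
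$$x\prod_{j=0}^{N-1}\big(x^2-b^2+(a+j)^2\big).$$
Its roots are real, which forces $b<0$ if $N\ge1$. The eigenvalues are therefore $\pm\sqrt{j(2|b|-j)}$ for $0\le j\le N$. The eigenvectors are given by (14), with $\rho_n/\rho_0=\alpha_0\cdots\alpha_{n-1}$. This completes the solution for all irreducible unitary representations.

Finally, in type C the restriction of $-\hat q^2$ to even states is diagonally similar to a birth and death generator on $\mathbb Z$, with rates $\lambda(k+\nu)$ and $\mu(k+\nu-1)$. These are the generators of Borodin and Olshanski [3]. Theorem 1 diagonalizes them for all admissible parameters.

## 6 A four-parameter deformation and Wilson functions

Let $r_1,\dots,r_4$ be the roots of a real quartic polynomial. Keep (6), and replace (7) by
$$4J_0(J_0+1)J_-J_+=\prod_i(J_0+\tfrac12+r_iR),\qquad4J_0(J_0-1)J_+J_-=\prod_i(J_0-\tfrac12-r_iR).$$
Choose $\xi\in\mathbb R\setminus\mathbb Z$, and suppose that
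$$\alpha_n^2=\frac{\prod_i\big(n+\xi+\frac12+(-1)^nr_i\big)}{16(n+\xi)(n+\xi+1)}>0\qquad\text{for all }n\in\mathbb Z.\tag{16}$$
This holds, for example, if $r_2=\bar r_1$ is not real and $r_3,r_4$ are real and close enough to $\frac12,-\frac12$. We obtain a unitary representation by taking $J_0|n\rangle=(n+\xi)|n\rangle$, with $R$ and $J_\pm$ acting as in Proposition 2. The operators (9) still satisfy (1).

Put
$$b=\tfrac14\sum_ir_i,\qquad a=\tfrac{r_1+r_2+1}2-b,\qquad c=\tfrac{r_1+r_3+1}2-b,\qquad d=\tfrac{r_1+r_4+1}2-b.$$
Then (2) holds with $\theta=2$. In this section $\sigma=a+b+c+d$ and $\nu=\frac12(\xi+1-\sigma)$, and $y$ runs over the four symbols $a,b,c,d$. Formula (16) takes the form (8), with
$$\lambda(z)=\frac{L(z)}{(2z+\sigma-1)(2z+\sigma)},\qquad\mu(z)=\frac{P(z)}{(2z+\sigma)(2z+\sigma+1)},$$
$$L(z)=(z+\sigma-1)\prod_{y\ne b}(z+b+y),\qquad P(z)=L(-\sigma-z).$$
These are the recurrence coefficients of the Wilson polynomials [10]. As $d\to\infty$ they tend pointwise to those of Section 3.

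With $p=z+\sigma$, define
$$V(z)=\sum_{j=0}^\infty(p+2t-1+2j)B_j,\qquad B_j=\frac{\Gamma(p+2t-1+j)\,(p-1)_j}{\Gamma(z+1)\,j!\,(1+2t)_j}\prod_y\frac{(t+y)_j}{\Gamma(p+t-y+j)}.$$
This is a very-well-poised ${}_7F_6$ series, of the kind known to solve the Wilson recurrence [7, 12]. Since $B_j=O(j^{-2\operatorname{Re}z-4})$, it converges for $\operatorname{Re}z>-1$, away from the poles of its terms.

**Proposition 5.** *For $\operatorname{Re}t\ge0$, the function $V$ extends to an entire function of $z,a,b,c,d$, continuous in $t$, and*
$$V(z)-P(z)V(z+1)=(b+t)(2z+\sigma)\widetilde V(z),\tag{17}$$
$$L(z)\widetilde V(z)-\widetilde V(z-1)=(b-t)(2z+\sigma-1)V(z).\tag{18}$$
*As $|z|\to\infty$ in any right half-plane,*
$$V(z)=\frac{\Gamma(p+2t)\,(1+O(1/z))}{\Gamma(z+1)\prod_y\Gamma(p+t-y)}.\tag{19}$$
*Furthermore,*
$$V(-1)=\frac{\Gamma(1+2t)}{\Gamma(\sigma-2)\prod_y\Gamma(t+y)},\qquad V(1-\sigma)=\frac{\Gamma(1+2t)}{\Gamma(2-\sigma)\prod_y\Gamma(t+1-y)}.\tag{20}$$

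*Proof.* Take $\operatorname{Re}z$ large and the parameters generic. Put $\tau=t+j$ and $M=(\tau+p-1)^2-t^2$, so that
$$\big((\tau+1)^2-t^2\big)B_{j+1}=MB_j\prod_y\frac{\tau+y}{\tau+p-y}.$$
After division by $B_j$, the $j$th terms of the series involved are
$$\begin{aligned}V(z):&\quad2\tau+p-1,\\ P(z)V(z+1):&\quad\frac{(2\tau+p)M\prod_{y\ne b}(p-b-y)}{(p-1)\prod_y(\tau+p-y)},\\ (b+t)\widetilde V(z):&\quad\frac{(2\tau+p)M(\tau+b)(\tau+p-b)}{(p-1)\prod_y(\tau+p-y)},\\ (b+t)\widetilde V(z-1):&\quad(2\tau+p-1)\,z(\tau+b)(\tau+p-1-b).\end{aligned}$$
We need the polynomial identity
$$\prod_y(\tau+p-y)-\prod_y(\tau+y)=(2\tau+p)\Big[\prod_{y\ne b}(p-b-y)+(2p-\sigma)(\tau+b)(\tau+p-b)\Big].\tag{21}$$
It holds because both sides are odd cubics in $\tau+p/2$, with the same leading coefficient and the same value at $\tau=-b$.

By (21), the $j$th term of the left side minus the right side of (17) is $T_{j+1}-T_j$, where $T_j=(\tau^2-t^2)B_j/(p-1)$.

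For (18), multiplied by $b+t$, the corresponding term is $T'_{j+1}-T'_j$, where
$$T'_j=(\tau^2-t^2)(\tau+p-1-b)(\tau+z+p-1+b)B_j.$$
To see this, use (21) with $b$ replaced by $z+p+b$, so that its last summand vanishes. It shows that the $j$th term of $(b+t)L(z)\widetilde V(z)$ equals $T'_{j+1}-M(\tau+b)(\tau-z-b)B_j$. What remains to be checked is
$$T'_j/B_j=M(\tau+b)(\tau-z-b)+(2\tau+p-1)\big[z(\tau+b)(\tau+p-1-b)+(b^2-t^2)(z+p-1)\big].$$
Regard $\tau$ as an independent variable. Both sides are then linear in $t^2$, have the same slope, and agree at $t^2=b^2$.

Both $T_j$ and $T'_j$ vanish at $j=0$ and tend to zero. This proves (17) and (18), which give the extension as in Proposition 3.

For large $\operatorname{Re}z$ and $j\ge1$, the ratio of the $j$th term of $V$ to the initial term is
$$O\big(j^C\,j!^2/|(p+t-c)_j(p+t-d)_j|\big),$$
uniformly in $z$, with $C$ depending only on the parameters. Summing as in Proposition 3 gives (19) in some right half-plane. Now solve (18) for $\widetilde V(z-1)$ and (17) for $V(z)$, and divide each function by its leading term. In each equation one coefficient is $1+O(1/z)$ and the other is $O(1/z)$. So (19) extends to every right half-plane.

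The terms of $V$ behave as
$$\frac{2\,\Gamma(1+2t)\,j^{-2z-3}\,(1+O(1/j))}{\Gamma(z+1)\Gamma(p-1)\prod_y\Gamma(t+y)}.$$
Since $2\zeta(2z+3)/\Gamma(z+1)\to1$ as $z\downarrow-1$, we obtain $V(-1)$. If $\operatorname{Re}\sigma<2$, the series applies at $z=1-\sigma$, where only its initial term survives. Both values extend to all parameters by analytic continuation and continuity. ∎

From now on, $\Pi(t)$ denotes (12) with the product taken over $y=a,c,d$.

**Proposition 6.** *For all $z$,*
$$L(z)\widetilde V(z)V(1-\sigma-z)-V(z)\widetilde V(-\sigma-z)=\frac{\sin\pi(2z+\sigma-1)}\pi\,\Pi(t).$$

*Proof.* Call the left side $\Delta(z)$, and put $z^*=-\sigma-z$ and $z'=1-\sigma-z$. Relation (17) at $z^*$ and relation (18) at $z$ give, respectively,
$$\Delta(z)=V(z^*)\widetilde V(z)-V(z)\widetilde V(z^*)+(b+t)(z-z^*)\widetilde V(z)\widetilde V(z^*),$$
$$\Delta(z)=\widetilde V(z-1)V(z')-V(z)\widetilde V(z'-1)+(b-t)(z-z')V(z)V(z').$$
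Hence $\Delta(z^*)=\Delta(z')=-\Delta(z)$. So $\Delta$ has period one and is odd in $2z+\sigma-1$.

By (19) and Stirling's formula, $\Delta(z)=O(|\operatorname{Im}z|^{-4\operatorname{Re}t}e^{4\pi|\operatorname{Im}z|})$ in vertical strips. For $\operatorname{Re}t>0$, it follows that $\Delta$ is a combination of $1$ and $e^{\pm2\pi iz}$. By oddness it is a multiple of $\sin\pi(2z+\sigma-1)$. By (20),
$$\Delta(1-\sigma)=-V(1-\sigma)\widetilde V(-1)=\pi^{-1}\sin\pi(1-\sigma)\,\Pi(t).$$
This fixes the multiple when $\sigma\notin\mathbb Z$. The remaining cases follow by continuity. ∎

Now put $F(z)=\Gamma(2z+\sigma)V(z)$. By (17) and (18), it satisfies (10) with the present $\lambda$ and $\mu$. Define $\rho_n>0$ by $\rho_{n+1}=\alpha_n\rho_n$ and
$$\rho_{2k}^2=\frac{\prod_i\Gamma\big(k+\frac{\xi+r_i}2+\frac14\big)\,\Gamma\big(k+\frac{\xi-r_i}2+\frac34\big)}{\Gamma(2k+\xi)\Gamma(2k+\xi+1)}.$$
The right side is positive for large $k$, and hence for all $k$ by (16). Formula (13) then defines a solution $f_n^{(\xi)}$ of (3). By (19), it satisfies (4) with $\theta=2$.

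Replacing $\xi$ by $-\xi$ turns $\alpha_n$ into $\alpha_{-1-n}$, and $\nu$ into $\nu'=1-\sigma-\nu$. So $g_n=f_{-n}^{(-\xi)}$ is a left solution. Let $\rho'_n$ belong to $-\xi$. Evaluating the bracket at $n=0$ gives
$$W=\kappa\rho_0\rho_0'\big[\lambda(\nu)\widetilde F(\nu)F(\nu')+F(\nu)\widetilde F(\nu'-1)\big]=\kappa\rho_0\rho_0'\,\frac{\pi\Delta(\nu)}{\sin\pi\xi}=\kappa\rho_0\rho'_0\,\Pi(t).$$
By the reflection formula, $(\rho_0\rho'_0)^2=\pi^6/K'$, where
$$K'=-\frac{\prod_i(\cos\pi\xi+\sin\pi r_i)}{16\sin^2\pi\xi}>0.$$
The six numbers $a,1-a,c,1-c,d,1-d$ are $\frac12(r_i+r_j+1)-b$ for $i<j$, so conjugation permutes them. Thus (15) holds with the extra factor $(\sin^2\pi d+\sinh^2\pi s)/\pi^2$. As $|\kappa|=1$ on $\Sigma$, Proposition 1 gives the second main result.

**Theorem 2.** *Under condition (16), the spectrum of $\hat q$ consists of the absolutely continuous part $|x|\ge|b|$, of multiplicity two, and finitely many simple eigenvalues. The wave functions*
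$$\psi_n(x)=\sqrt{w(x)}\,\big(f_n^{(\xi)}(x),f_{-n}^{(-\xi)}(x)\big),\qquad w(x)=\frac{K'x}{4\pi s}\,\frac{\sinh^22\pi s}{\prod_{y=a,b,c,d}(\sin^2\pi y+\sinh^2\pi s)},$$
*satisfy (5) and are complete in the sense of Proposition 1(ii). The nonzero eigenvalues are $\pm\sqrt{b^2-(\eta+j)^2}$, where*
$$\eta\in\{1-|b|,\ a,\ 1-a,\ c,\ 1-c,\ d,\ 1-d\}$$
*is real, $j\in\mathbb N_0$ and $-|b|<\eta+j<0$. Zero is an eigenvalue exactly when $b\ne0$.*

For $b<0$, the squared components of the zero mode are proportional to the terms of Dougall's ${}_5H_5$ sum. So, for the parameters allowed by (16), Theorem 2 supplies the full spectral decomposition behind the finite Wilson systems of [16, Section 3.4].

## 7 Conclusion

The oscillator of [8] is one member of a family that can be solved in every irreducible unitary representation of $\mathfrak{su}(1,1)_{\gamma,b}$. In infinite dimension, the continuous position spectrum depends only on $b$. Its multiplicity is the number of directions in which the spectrum of $\hat H$ is unbounded. The two-sided models have no ground state, so $\hat H$ is a pseudo-Hamiltonian there.

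The same description holds for the two-sided representations (16) of the four-parameter algebra. We have not classified all representations of that larger algebra. In particular, we have left aside integer weights, for which the denominators in (16) vanish.
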